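\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Equations in groups and in their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinite finitely generated torsion groups in which a finite system
of equations has a solution as soon as it has one in every finite quotient.
Every Golod--Shafarevich group and every large group has such a quotient.
There are examples with property (T) and a decidable Diophantine problem.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group. A finite system of equations with
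coefficients in $G$ which has a solution in $G$ also has one in each finite
quotient of $G$. When the converse holds for all systems, we say that $G$
satisfies the \emph{Hasse principle}. For the equations $g=1$ without unknowns
the principle amounts to residual finiteness, and for the equations $x^{-1}gx=h$
it amounts to conjugacy separability; see \cite[Section 2]{segal}.

Virtually abelian groups satisfy the Hasse principle, because their equations
reduce to linear equations over $\mathbb Z$. Other positive results concern
equations of a special shape, such as those expressing an element of a free
group as a power or as a commutator \cite{thompson,khelif}. For general equations
the principle is false in free groups, by a theorem of Coulbois and
Khelif~\cite{ck}. It fails even in nilpotent groups of class two, where one can
encode the multiplication of integers (cf.\ \cite{dls}):

\begin{example}\label{ex}
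In the free $2$-step nilpotent group on $a,b$ the system
$$
[x,a]=[y,b]=1,\qquad [x,b]=[a,y],\qquad [x^2a^{-1},\,y^3b^{-1}]=1
$$
has no solution, although it has one in every finite quotient.
\end{example}

Indeed, the first three equations say that $x=a^k$ and $y=b^k$ modulo the centre,
for some $k$. The last one then becomes $(2k-1)(3k-1)=0$, which has a root modulo
every positive integer and none in $\mathbb Z$.

This leaves the question whether any finitely generated group satisfies the
Hasse principle without being virtually abelian. We have found no example in the
literature, and no place where the question is recorded as a formal problem.
The answer is yes:

\begin{theorem}\label{main}
For every prime $p$ there is an infinite $2$-generated $p$-group $G$ which
satisfies the Hasse principle. Moreover, there is an algorithm which decides
whether a finite system of equations has a solution in $G$.
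\end{theorem}

Systems of equations are known to be decidable in free groups \cite{makanin} and
in hyperbolic groups \cite{dg}. Among infinite torsion groups, the closest
published result that we know is the decidability of quadratic equations in the
Grigorchuk group \cite{lmu}.

Theorem~\ref{main} is a special case of a statement about quotients, for which
we recall a standard notion. The degree of an element $r\neq1$ of a free pro-$p$
group is the largest $m$ such that $r$ lies in the $m$-th term of the Zassenhaus
filtration.

\begin{definition}\label{gs}
A pro-$p$ group is \emph{Golod--Shafarevich} if it has a pro-$p$ presentation
$\langle X\mid R\rangle$, with $X$ finite, such that for some $0<\tau<1$
$$
1-|X|\tau+\sum_{r\in R}\tau^{\deg r}<0 .
$$
An abstract group is called Golod--Shafarevich if one of its pro-$p$ completions is.
\end{definition}

\begin{theorem}\label{main1}
Let $\Gamma$ be a finitely generated group and let $N$ be a normal subgroup of
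finite index. Suppose that $N$ maps onto a dense subgroup of a Golod--Shafarevich
pro-$p$ group. Then $\Gamma$ has a normal subgroup $M\le N$ such that
$G=\Gamma/M$ has the following properties.

\medskip
(a) $N/M$ is an infinite residually finite $p$-group.

\medskip
(b) $G$ and all its finitely generated subgroups satisfy the Hasse principle.

\medskip
(c) The solutions in $G$ of any finite system of equations over $G$ are dense
among its solutions in the profinite completion $\widehat G$. Consequently $G$
is existentially closed in $\widehat G$.

\medskip
(d) Every rational subset of $G$ is closed in the profinite topology.

\medskip
\noindent
If $\Gamma$ is finitely presented, we can arrange in addition that

\medskip
(e) solvability in $G$ of finite systems of equations with rational constraints
is decidable.
\end{theorem}

Here a rational subset is the image in $G$ of a language accepted by a finite
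automaton, and a rational constraint requires an unknown to lie in such a subset.
To be existentially closed means that every finite system of equations and
inequations over $G$ which is solvable in $\widehat G$ is solvable in $G$.

A group is \emph{large} if it has a subgroup of finite index which maps onto a
nonabelian free group.

\begin{corollary}\label{cor}
(i) For every prime $p\geq67$ there is an infinite $p$-group with Kazhdan's
property (T) for which (b)--(e) hold.

(ii) If $\Gamma$ is finitely generated and large, then every epimorphism from
$\Gamma$ to a finite group factors through an infinite torsion quotient for which
(b)--(d) hold.
\end{corollary}

\begin{remark}
The proof gives a quantitative form of the principle. A system of length $n$ is
solvable in $G$ if and only if it is solvable in one particular finite quotient
$Q_n$, which depends only on $n$ and has order at most doubly exponential in $n$.
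\end{remark}

Our groups are built for the purpose, and the method says nothing about equations
in a group given in advance. It produces only torsion groups, and the
presentations that it provides are infinite. We leave open the following:

\begin{question}
Is there a torsion-free finitely generated group which satisfies the Hasse
principle and is not virtually abelian? Is there a finitely presented group with
these last two properties?
\end{question}

The method is elementary and goes back to Golod~\cite{golod}, who met a countable
list of demands by imposing relations of rapidly growing degree. The closest
earlier work is that of Ershov and Jaikin-Zapirain~\cite{ej}, who used such
relations to make finitely generated subgroups separable. Myasnikov and
Osin~\cite{mo} used them to control algorithmic properties, with the opposite aim
to ours. We apply the device to all systems of equations at once. Each system is
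tested in a finite quotient that will never be disturbed again, and if it passes
the test, its approximate solution is made into an exact one.

Section~\ref{tests} introduces test sequences and derives their consequences.
In Section~\ref{easy} we reduce the results above to the existence of a test
sequence (Theorem~\ref{exist}), which is proved in Section~\ref{construction}.

\subsection*{Notation}
\begin{itemize}
\item $\gamma_i(H)$ is the $i$-th term of the lower central series of $H$.

\item $D_m(H)=\prod_{ip^j\geq m}\gamma_i(H)^{p^j}$ is the $m$-th term of the
Zassenhaus filtration. If $H$ is a pro-$p$ group we take the closure.

\item $\omega(H)$ is the augmentation ideal of the group algebra $\F_pH$.
\end{itemize}

\section{Test sequences}\label{tests}

Fix a finite alphabet $A$. In this section every group comes with a generating
family indexed by $A$, and its quotients carry the induced families.

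A \emph{constrained system} $\Sigma$ consists of unknowns $x_1,\ldots,x_k$, where
$k\geq0$, finitely many words $w_1,\ldots,w_s$ in the unknowns, the letters of $A$
and their inverses, and finite automata $\mathcal A_1,\ldots,\mathcal A_k$ over
$A^{\pm1}$. A \emph{solution} of $\Sigma$ in a group $H$ is a tuple
$g=(g_1,\ldots,g_k)$ of words in $A^{\pm1}$ such that $\mathcal A_i$ accepts $g_i$
for every $i$, and
$$
w_1(g)=\cdots=w_s(g)=1\quad\text{in }H.
$$
Ordinary systems are those whose automata accept every word. A solution in $H$ is
also a solution in each quotient of $H$.

We encode constrained systems by nonempty binary strings, in any of the usual
effective ways which spend at least one digit on each equation. The \emph{length}
of $\Sigma$ is the length of its code. Thus there are at most $2^n$ systems of
length $n$, and each of them has at most $n$ equations.

\begin{definition}\label{deftest}
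A sequence $Q_1,Q_2,\ldots$ of finite quotients of $G$ is a \emph{test sequence}
if, for every $n$, each constrained system of length $n$ with a solution in $Q_n$
has a solution in $G$.
\end{definition}

In particular, if $G$ has a test sequence then a constrained system which is
solvable in all the $Q_n$ is solvable in $G$. Different choices of system give the
next lemma.

\begin{lemma}\label{conseq}
Suppose that $(Q_n)$ is a test sequence for $G$. Then $G$ is a torsion group,
every nontrivial element of $G$ survives in some $Q_n$, and $G$ has properties
(b), (c) and (d) of Theorem~\ref{main1}.
\end{lemma}

\textbf{Proof:}
Let $g\in G$. If $g$ dies in every $Q_n$, then the system $g=1$ without unknowns
is solvable in every $Q_n$. It is therefore solvable in $G$, that is, $g=1$.

Next consider the equation $x=1$ with the rational constraint
$x\in\{g,g^2,g^3,\ldots\}$. It has a solution in every finite quotient, hence
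in $G$. So $g$ has finite order.

\medskip
(d) Let $L$ be a rational subset of $G$ and let $g\notin L$. The equation $x=g$
with the constraint $x\in L$ has no solution in $G$, and so it has none in some
$Q_n$. This quotient separates $g$ from $L$.

\medskip
(b) Let $H\le G$ be finitely generated, and let $\Sigma$ be a system over $H$
which is solvable in every finite quotient of $H$. The subgroup $H$ is a rational
subset, so we may add the constraints $x_i\in H$. The image of $H$ in $Q_n$ is a
finite quotient of $H$, which shows that the constrained system is solvable in
every $Q_n$. It follows that $\Sigma$ has a solution in $H$.

\medskip
(c) We have seen that $G$ is residually finite, so $G\le\widehat G$. Let
$(\hat g_i)$ be a solution of a system $\Sigma$ in $\widehat G$, and let $U$ be an
open normal subgroup of $\widehat G$. The words which represent elements of
$G\cap\hat g_iU$ are accepted by a finite automaton with state set $\widehat G/U$.
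Add the constraints $x_i\in G\cap\hat g_iU$ to $\Sigma$.

Let $U_n$ be the kernel of $\widehat G\to Q_n$. Since $G$ is dense, there are
$g_i\in G$ congruent to $\hat g_i$ modulo $U\cap U_n$, and these solve the
constrained system in $Q_n$. As $n$ is arbitrary, the constrained system is
solvable in $G$. Thus $\Sigma$ has a solution in $G$ congruent to $(\hat g_i)$
modulo $U$, which proves density.

Finally, finitely many inequations which hold at $(\hat g_i)$ also hold modulo a
small enough $U$. They are then satisfied by the solution just found, and so $G$
is existentially closed in $\widehat G$.
$\square$

\section{Reductions}\label{easy}

Everything rests on the following existence statement.

\begin{theorem}\label{exist}
Let $\Gamma$, $N$ and $p$ be as in Theorem~\ref{main1}, and fix a finite generating
set of $\Gamma$. There are a normal subgroup $M\le N$ of $\Gamma$ and an integer
$K\geq1$ such that $G=\Gamma/M$ is infinite and the groups
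$$
Q_n=\Gamma/M D_{Kn}(N),\qquad n=1,2,\ldots
$$
form a test sequence for $G$.

If $\Gamma$ is finitely presented, then $M$ can be chosen so that an algorithm
computes from $n$ the multiplication table of $Q_n$ and the images of the
generators.
\end{theorem}

We postpone the proof to Section~\ref{construction} and first draw the
consequences.

\subsubsection*{Step 1: Theorem~\ref{main1}}

Take $G=\Gamma/M$ as in Theorem~\ref{exist}. Lemma~\ref{conseq} gives (b), (c)
and (d). It also shows that $N/M$ is a torsion group which embeds in the product
of the finite $p$-groups $N/MD_{Kn}(N)$. Hence $N/M$ is a residually finite
$p$-group. It is infinite because it has finite index in $G$, and this is (a).

To prove (e), let $\Sigma$ have length $n$. It is solvable in $G$ if and only if it
is solvable in $Q_n$, and we can compute $Q_n$. The image in $Q_n$ of the language
of $\mathcal A_i$ is found by a search in the product of $\mathcal A_i$ with the
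Cayley graph of $Q_n$. It then remains to try finitely many tuples.
$\square$

\subsubsection*{Step 2: Theorem~\ref{main} and Corollary~\ref{cor}}

A free pro-$p$ group of finite rank at least $2$ is Golod--Shafarevich, as one sees
by taking $\tau=2/3$. So Theorem~\ref{main} is the case of Theorem~\ref{main1} in
which $\Gamma=N$ is free of rank $2$.

\medskip
For part (i) of the Corollary we use a theorem of Ershov and
Jaikin-Zapirain~\cite{ejT} (see also \cite{survey}): if $p>(d-1)^2$ is prime, then
the group
$$
\Gamma_{p,d}=\bigl\langle a_1,\ldots,a_d\ \bigm|\ a_i^p=1,\ [[a_i,a_j],a_j]=1
\ \ (i\neq j)\bigr\rangle
$$
has property (T). Let $d=9$ and $p\geq67$. The presentation has $72$ relators of
degree at least $3$ and nine of degree $p$. For $\tau=1/5$ we have
$$
1-9\tau+72\tau^3+9\tau^p=-\tfrac{28}{125}+9\cdot5^{-p}<0,
$$
so the pro-$p$ completion is Golod--Shafarevich. Apply Theorem~\ref{main1} with
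$\Gamma=N=\Gamma_{p,9}$, and recall that property (T) passes to quotients.

\medskip
For part (ii), let $\Gamma_0$ be a subgroup of finite index in $\Gamma$ which maps
onto a free group of rank $2$. Choose a normal subgroup $N$ of finite index in
$\Gamma$ which lies both in $\Gamma_0$ and in the kernel of the given epimorphism.
The image of $N$ in the free group has finite index, so it is free of finite rank
at least $2$. Therefore Theorem~\ref{main1} applies, for any $p$. The epimorphism
factors through $G$ because $M\le N$.
$\square$

\section{Theorem~\ref{exist}}\label{construction}

\subsection{Relations of high degree}

We use three standard facts, for which see \cite{ddms} and \cite{survey}.

\medskip
(Z1) The subgroups $D_m(H)$ are characteristic and decrease with $m$. A
homomorphism $H\to H_1$ maps $D_m(H)$ into $D_m(H_1)$, and onto it if the
homomorphism is surjective. The same holds for continuous homomorphisms of
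pro-$p$ groups. This is immediate from the definition.

\medskip
(Z2) (Jennings, Lazard) For an abstract group $H$, an element $h$ lies in $D_m(H)$
if and only if $h-1\in\omega(H)^m$. If $H$ is generated by $d\geq2$ elements, then
$\omega(H)/\omega(H)^m$ has dimension less than $d^m$. Hence $H/D_m(H)$ is a
$p$-group of order at most $p^{d^m}$.

\medskip
(GS) (Golod--Shafarevich, in the form due to Vinberg and Roquette) A pro-$p$ group
with a presentation as in Definition~\ref{gs} is infinite.

\medskip
By (Z2) the groups $Q_n$ of Theorem~\ref{exist} are finite, of order at most
$|\Gamma:N|\,p^{d^{Kn}}$ if $N$ has $d\geq2$ generators. This is the bound
mentioned in the Introduction.

Let $\theta:N\to P$ be a homomorphism with dense image, where
$P=\langle X\mid R\rangle$ and $\tau$ are as in Definition~\ref{gs}. Put
$$
\delta=|X|\tau-1-\sum_{r\in R}\tau^{\deg r}>0 .
$$

\begin{lemma}\label{cheap}
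Let $u_1,u_2,\ldots$ be a finite or infinite sequence with $u_i\in D_{m_i}(N)$, and
let $M$ be its normal closure in $\Gamma$. If
$$
|\Gamma:N|\sum_i\tau^{m_i}<\delta,
$$
then $N/M$ is infinite.
\end{lemma}

\textbf{Proof:}
Let $T$ be a transversal for $N$ in $\Gamma$. Then $M$ is the normal closure in $N$
of the conjugates $u_i^t$ with $t\in T$. By (Z1) we have $u_i^t\in D_{m_i}(N)$, and
so $\theta(u_i^t)\in D_{m_i}(P)$. By (Z1) again, $\theta(u_i^t)$ is the image of an
element $r_{i,t}$ of $D_{m_i}(F)$, where $F$ is the free pro-$p$ group on $X$.

Add the nontrivial $r_{i,t}$ to $R$, and let $\bar P$ be the pro-$p$ group with the
resulting presentation. The new relators contribute less than $\delta$ to the sum
in Definition~\ref{gs}. Hence $\bar P$ is infinite by (GS). The composite
$N\to P\to\bar P$ kills $M$ and has dense image, so $N/M$ is infinite too.
$\square$

\subsection{The construction}

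Choose $K$ so large that
\begin{equation}\label{budget}
|\Gamma:N|\sum_{n=1}^\infty n\,2^n\,\tau^{Kn}<\delta .
\end{equation}
This is possible since the sum tends to $0$ as $K\to\infty$.

We define normal subgroups $1=M_0\le M_1\le M_2\le\cdots$ of $\Gamma$, all contained
in $N$. Suppose that $M_{n-1}$ has been defined, and set
$$
L_n=M_{n-1}D_{Kn}(N).
$$
For each constrained system $\Sigma$ of length $n$ which is solvable in
$\Gamma/L_n$, let $g^\Sigma$ be its first solution there, in a fixed effective
enumeration of the tuples of words. Evaluate the equations of $\Sigma$ at
$g^\Sigma$. This gives elements $w_j(g^\Sigma)$ of $\Gamma$, all of which lie
in $L_n$.

\begin{definition}
Let $M_n$ be the normal closure in $\Gamma$ of $M_{n-1}$ and of all these elements
$w_j(g^\Sigma)$. Put $M=\bigcup_nM_n$ and $G=\Gamma/M$.
\end{definition}

We first show that $G$ is infinite. At most $n2^n$ elements are added at stage $n$.
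Each of them has the form $\mu u$ with $\mu\in M_{n-1}$ and $u\in D_{Kn}(N)$, and
replacing it by $u$ does not change $M_n$. So $M$ is the normal closure of a set
consisting of at most $n2^n$ elements of $D_{Kn}(N)$ for each $n$. By
(\ref{budget}) and Lemma~\ref{cheap}, the group $N/M$ is infinite.

\medskip
Next we show that later stages leave $\Gamma/L_n$ intact. By construction
$M_n\le L_n$, and therefore
$$
L_{n+1}=M_nD_{K(n+1)}(N)\le L_n .
$$
For all $j\geq n$ this gives $M_j\le L_j\le L_n$, and so $M\le L_n$. It follows that
$L_n=MD_{Kn}(N)$. In other words $\Gamma/L_n$ is the quotient $Q_n$ of $G$.

\medskip
Now let $\Sigma$ be a constrained system of length $n$ with a solution in $Q_n$.
Then a tuple $g^\Sigma$ was chosen at stage $n$. Its entries are accepted by the
automata of $\Sigma$, and all the elements $w_j(g^\Sigma)$ lie in $M_n\le M$. Thus
$g^\Sigma$ is a solution in $G$, and $(Q_n)$ is a test sequence.

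The last assertion of Theorem~\ref{exist} is contained in the next lemma.

\begin{lemma}\label{effective}
If $\Gamma$ is finitely presented, then an algorithm computes from $n$ the marked
finite group $Q_n$ and a finite presentation of $\Gamma/M_n$ on the given
generators.
\end{lemma}

\subsection{Proof of Lemma~\ref{effective}}

The prime $p$, the integer $K$, a finite presentation of $\Gamma$ and the map
$\Gamma\to\Gamma/N$ are finite data, and we build them into the algorithm. We argue
by induction, so assume that a finite presentation of $\Gamma/M_{n-1}$ is known.

The Reidemeister--Schreier process gives a finite presentation
$\langle Y\mid S\rangle$ of $H=N/M_{n-1}$. It also rewrites in terms of $Y$ any word
which represents an element of $N$. Put $m=Kn$. By (Z1) we have
$L_n/M_{n-1}=D_m(H)$.

Let $E$ be the free associative $\F_p$-algebra on symbols $\xi_y$, $y\in Y$, taken
modulo all monomials of degree at least $m$. The substitution $y\mapsto1+\xi_y$
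identifies $\F_pH/\omega(H)^m$ with the quotient of $E$ by the ideal generated by
the elements $s-1$, $s\in S$. As $E$ is finite, we can compute this quotient.

We can now decide whether a word represents an element of $L_n$. First check that
it is trivial in $\Gamma/N$. If so, rewrite it in terms of $Y$ and apply the
criterion (Z2). Hence the word problem of the finite group $Q_n=\Gamma/L_n$ is
solvable, uniformly in $n$. Enumerating balls until they stop growing yields its
multiplication table.

Finally, list the constrained systems of length $n$. As in Step 1 of
Section~\ref{easy}, we can tell which of them are solvable in $Q_n$, and for those
the search for $g^\Sigma$ terminates. Adding the finitely many words
$w_j(g^\Sigma)$ to the presentation of $\Gamma/M_{n-1}$ gives a finite presentation
of $\Gamma/M_n$.
$\square$

\end{document}
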